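\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage[all]{xy}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\dist}{dist}
\newcommand{\wotimes}{\widehat{\otimes}}
\newcommand{\Lotimes}{\widehat{\otimes}^{\mathbb{L}}}
\newcommand{\mM}{\mathcal{M}}
\newcommand{\mH}{\mathcal{H}}
\newcommand{\Mod}{\mathsf{Mod}}
\newcommand{\Afnd}{\mathsf{Afnd}}

\begin{document}

\title[Affinoid domains as homotopy epimorphisms]{Affinoid domains as homotopy epimorphisms: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Ben-Bassat and Kremnizer that the homotopy epimorphisms between affinoid algebras are the affinoid localizations, and that the formal homotopy Zariski topology on affinoids is the weak G-topology. The valuation may be trivial and the algebras need not be strict. Both kinds of morphism lift along square-zero extensions, and an epimorphism with this property is a Weierstrass localization near each point of the Berkovich spectrum. One vanishing lemma for complexes of Banach modules then gives the global statements. Neither the Gerritzen--Grauert theorem nor Tate's acyclicity theorem is assumed.
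\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
Berkovich spaces \cite{Ber1990,Ber1993} are glued from affinoid spaces along affinoid domains, which are defined by a universal property involving points. In the relative algebraic geometry of To\"en, Vaqui\'e and Vezzosi \cite{TV,TVe}, open immersions and covers are defined by conditions on modules instead. Ben-Bassat and Kremnizer \cite{BK} proved that, for Banach modules, the two approaches give the same topology on affinoids. The condition on open immersions goes back to Taylor's work on the functional calculus \cite{Tay}. In this article we give a simpler proof of their comparison.

There are two statements. Theorem \ref{thm:main} says that a morphism $A\to B$ of affinoid algebras is an affinoid localization if and only if it is a \emph{homotopy epimorphism}, that is, $B\Lotimes_AB\cong B$. It also says that in this case $B\Lotimes_AC\cong B\wotimes_AC$ for every affinoid $A$-algebra $C$. These are Theorems 5.16 and 5.31 of \cite{BK}. Theorem \ref{thm:covers} says that finitely many affinoid domains cover $\mM(A)$ if and only if restriction to them is conservative, either on the derived category or on RR-quasi-coherent modules. This gives Theorems 5.37 and 5.39 of \cite{BK}. The embedding of Berkovich spaces into relative schemes follows formally (Corollary \ref{cor:embedding}).

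The proof in \cite{BK} treats the two directions separately. One direction passes from Laurent domains to rational domains and then, by two inductions, to their unions. It relies on the Gerritzen--Grauert theorem and on Tate's acyclicity theorem. The other direction starts from Temkin's version \cite{Te} of the Gerritzen--Grauert theorem and ends by gluing morphisms of analytic spaces. The statement on covers uses Tate's theorem again, together with an extension of the ground field and the density of rigid points. This proof has since been adapted to dagger affinoids \cite{BaBe} and to Liu spaces \cite{Xia}.

Our proofs of the two theorems quote only the basic properties of affinoid algebras listed in Proposition \ref{prop:basic} and the formalism of derived categories. They rest on two observations.
\begin{enumerate}
\item Affinoid localizations and homotopy epimorphisms both lift along square-zero extensions. This property alone forces an epimorphism to be a Weierstrass localization near every point. Hence the two directions can share one proof.
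\item Each assertion to be proved says that some complex of Banach modules is zero, and this can be checked near every point. Hence nothing has to be glued.
\end{enumerate}
Rational domains, unions of domains and structure sheaves play no part, and no case distinction is made for non-strict algebras or trivial valuations. Tate's theorem and the Gerritzen--Grauert theorem for affinoid domains come out as consequences (Remark \ref{rem:classical}).

Several ingredients are borrowed. Lemma \ref{lem:transversal} is essentially Lemma 5.13 of \cite{BK}, and the splitting of an idempotent ideal also occurs in their Lemma 5.28. The idea of Lemma \ref{lem:surjection}, to approximate generators in the fiber over a Berkovich point, is due to Temkin \cite{Te}; the lemma is a local form of his theorem, for which we give a direct proof. The diagram in Lemma \ref{lem:cells} and the use of ratios of units in Theorem \ref{thm:covers} come from the classical proof of Tate's theorem, see \cite{Tate} and \cite[\S8.2]{BGR}. Derived versions of Tate's theorem are studied in \cite{BaKr}. Localization of derived categories over the Berkovich spectrum, of which Lemma \ref{lem:local} is an elementary instance, appears in other settings in \cite{CS} and \cite[Proposition 3.1.16]{ABLRS}. What we add is the reduction of the whole comparison to (1) and (2).

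\section{Affinoid algebras and Banach modules}
In this section we fix notation and recall the definitions. The field $k$ is complete for a non-Archimedean valuation, which may be trivial. All morphisms are bounded.

\subsection{Affinoid algebras}
For a Banach algebra $A$ and positive reals $r=(r_1,\dots,r_n)$, let $A\{r^{-1}T\}$ be the algebra of series $\sum a_\nu T^\nu$ with $\|a_\nu\|r^\nu\to0$, normed by $\max\|a_\nu\|r^\nu$. A \emph{$k$-affinoid algebra} is a quotient of some $k\{r^{-1}T\}$. We give it a quotient norm, so that $\|ab\|\le\|a\|\|b\|$ and $\|1\|\le1$. From now on $A$ and $B$ are $k$-affinoid. An \emph{affinoid $A$-algebra} is a $K$-affinoid algebra, for any complete valued extension $K$ of $k$, together with a morphism from $A$. We write $\mM(A)$ for the Berkovich spectrum and $\mH(x)$ for the completed residue field at $x\in\mM(A)$.

The following facts are in Sections 1.2, 1.3 and 2.1 of \cite{Ber1990}.

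\begin{prop}\label{prop:basic}
Let $C$ be an affinoid $A$-algebra.
\begin{enumerate}
\item $\mM(C)$ is compact Hausdorff, and is empty only if $C=0$. An element of $C$ which vanishes nowhere on $\mM(C)$ is a unit.
\item $C$ is Noetherian, its ideals are closed, and every $C$-linear map between finite Banach $C$-modules is strict (admissible).
\item If $c_i\in C$ satisfy $|c_i|\le r_i$ on $\mM(C)$, there is a unique morphism of $A$-algebras $A\{r^{-1}T\}\to C$ with $T_i\mapsto c_i$.
\end{enumerate}
\end{prop}

\begin{defn}
A \emph{Laurent domain} $U\subset\mM(A)$ is given by finitely many inequalities $|f_i|\le r_i$ and $|g_j|\ge s_j$, where $f_i,g_j\in A$ and $r_i,s_j>0$. Its \emph{Laurent localization} is
\[A_U=A\{r^{-1}T,sS\}/(T_i-f_i,\ g_jS_j-1).\]
If there are no $g_j$ we speak of a \emph{Weierstrass localization}; the image of $A$ is then dense. If all the inequalities are strict at $x$, we call $U$ a \emph{Laurent neighborhood} of $x$.
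\end{defn}

The Laurent neighborhoods form a basis of neighborhoods of $x$, by the definition of the topology. For an affinoid $A$-algebra $C$, Proposition \ref{prop:basic} gives
\begin{equation}\label{eqn:universal}
\Hom_{A\text{-alg}}(A_U,C)=
\begin{cases}\text{a point}&\text{if $\mM(C)$ maps into $U$,}\\ \emptyset&\text{otherwise.}\end{cases}
\end{equation}
We identify $\mM(A_U)$ with $U$. The algebra $C_U:=C\wotimes_AA_U$ is the Laurent localization of $C$ given by the same inequalities.

\begin{defn}\label{defn:localization}
Let $V$ be the image of $\mM(B)$ under a morphism $A\to B$; it is closed by compactness. The morphism is an \emph{affinoid localization}, and $V$ an \emph{affinoid domain}, if $\mM(B)\to V$ is injective and every morphism $A\to C$ of $k$-affinoid algebras which sends $\mM(C)$ into $V$ factors uniquely through $B$.
\end{defn}

Some authors ask for this factorization for all affinoid $A$-algebras $C$. Theorem \ref{thm:main} shows that it makes no difference.

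\begin{defn}
A morphism $A\to B$ is an \emph{epimorphism} if $b\otimes1=1\otimes b$ in $B\wotimes_AB$ for all $b\in B$. Equivalently, $B\wotimes_AB\to B$ is an isomorphism, or again, there is at most one morphism from $B$ to any Banach $A$-algebra. It has the \emph{lifting property} if, for every $k$-affinoid $A$-algebra $C$ and every ideal $J\subset C$ with $J^2=0$, the existence of a morphism of $A$-algebras $B\to C/J$ implies the existence of one $B\to C$.
\end{defn}

\subsection{Derived categories}
Let $\Mod(A)$ be the quasi-abelian category of non-Archimedean Banach $A$-modules. It is a full subcategory of its bounded above derived category $D^-(A)$, see \cite{Sch}. A complex is zero in $D^-(A)$ when it is strictly exact, a condition on the underlying Banach spaces. The product $\Lotimes_A$ is computed by resolving either variable by free modules (Appendix \ref{app}) and obeys the usual associativity rules. For modules $M$ and $N$, the cokernel of the last differential of $M\Lotimes_AN$ is $M\wotimes_AN$.

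\begin{defn}
A morphism $A\to B$ is a \emph{homotopy epimorphism} if $B\Lotimes_AB\to B$ is an isomorphism. A module $M\in\Mod(A)$ is \emph{RR-quasi-coherent} if $M\Lotimes_AB\to M\wotimes_AB$ is an isomorphism for all homotopy epimorphisms $A\to B$ of $k$-affinoid algebras. These modules form the full subcategory $\Mod^{RR}(A)$.
\end{defn}

For $N\in D^-(B)$ we have $B\Lotimes_AN\cong(B\Lotimes_AB)\Lotimes_BN$. So $A\to B$ is a homotopy epimorphism exactly when $B\Lotimes_AN\to N$ is an isomorphism for all such $N$. By adjunction, this means that $D^-(B)\to D^-(A)$ is fully faithful.

\section{Main Theorems}
\subsection{From Laurent domains to Banach modules}

\begin{lem}\label{lem:transversal}
Let $A\to A'$ be a composite of Laurent localizations. For every affinoid $A$-algebra $C$, the morphism $A'\Lotimes_AC\to A'\wotimes_AC$ is an isomorphism.
\end{lem}
\noindent{\bf Proof.}
By associativity we can impose one inequality at a time. So let $A'=A\{r^{-1}T\}/(u)$, where $u=T-f$ or $u=fT-1$. We claim that multiplication by $u$ is injective on $C\{r^{-1}T\}$. For $fT-1$, look at the term of lowest degree. If $(T-f)\sum c_nT^n=0$, then $fc_0=0$ and $c_n=fc_{n+1}$, so each $c_n$ is killed by a power of $f$. Since $C$ is Noetherian, one power $f^N$ kills them all, and $c_n=f^Nc_{n+N}=0$.

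By Proposition \ref{prop:basic}(2), multiplication by $u$ is therefore a strict monomorphism. The case $C=A$ shows that
\begin{equation}\label{eqn:resolution}
A\{r^{-1}T\}\xrightarrow{\ u\ }A\{r^{-1}T\}
\end{equation}
is a free resolution of $A'$. The general case shows that it remains a resolution after applying $\wotimes_AC$.
\hfill$\Box$

\medskip
We say that $M\in D^-(A)$ \emph{vanishes on} a Laurent domain $U$ if $M\Lotimes_AA_U=0$. By (\ref{eqn:universal}) it then vanishes on every smaller Laurent domain. Given $f_1,\dots,f_n\in A$ and $r_1,\dots,r_n>0$, a \emph{cell} is one of the $2^n$ Laurent domains obtained by imposing, for each $i$, either $|f_i|\le r_i$ or $|f_i|\ge r_i$.

\begin{lem}\label{lem:cells}
If $M\in D^-(A)$ vanishes on all the cells of $(f_i,r_i)_{1\le i\le n}$, then $M=0$.
\end{lem}
\noindent{\bf Proof.}
By induction it suffices to treat one pair $(f,r)$. We may assume that $M$ is a complex of free modules. Let $R=A\{r^{-1}T,rT^{-1}\}$ be the algebra of Laurent series converging on $|T|=r$, with its subalgebras $R_+=A\{r^{-1}T\}$ and $R_-=A\{rT^{-1}\}$. Consider
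\[
\xymatrix{
0\ar[r]&0\ar[r]\ar[d]&R_+\oplus T^{-1}R_-\ar[r]\ar[d]^{T-f}&R\ar[r]\ar[d]^{T-f}&0\\
0\ar[r]&A\ar[r]&R_+\oplus R_-\ar[r]&R\ar[r]&0,}
\]
where the horizontal maps are the diagonal and the difference. Both rows are split exact in $\Mod(A)$. Apply $M\wotimes_A-$. The middle column is the sum of the resolutions (\ref{eqn:resolution}) for the two cells, so it becomes an isomorphism in $D^-(A)$. In particular $T-f$ is an isomorphism on $M\wotimes_AR_+$ in $D^-(R_+)$. Applying $\Lotimes_{R_+}R$, we see that the right column becomes an isomorphism too. Hence so does the left column, which is $0\to M$.
\hfill$\Box$

\begin{lem}\label{lem:local}
If $M\in D^-(A)$ vanishes on a Laurent neighborhood of every point of $\mM(A)$, then $M=0$.
\end{lem}
\noindent{\bf Proof.}
By compactness, we can choose finitely many of these neighborhoods so that every point satisfies strictly all the inequalities of one of them. Form the cells of all the pairs $(f,r)$ occurring in these inequalities. An empty cell has the zero algebra. If a cell contains a point $y$, and $y$ satisfies the inequalities of $U$ strictly, then these inequalities are among those defining the cell. So the cell lies in $U$. Thus $M$ vanishes on every cell, and Lemma \ref{lem:cells} applies.
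\hfill$\Box$

\subsection{From epimorphisms to Weierstrass domains}

\begin{lem}\label{lem:surjection}
Let $A\to B$ be an epimorphism. Every $x\in\mM(A)$ has a Laurent neighborhood $U$ such that $B_U\cong W/I$ as $A_U$-algebras, where $W$ is a Weierstrass localization of $A_U$ and $I\subset W$ is an ideal.
\end{lem}
\noindent{\bf Proof.}
Write $B=A\{r^{-1}T\}/(P_1,\dots,P_m)$ with $T=(T_1,\dots,T_n)$. Put $H=\mH(x)$ and $E=B\wotimes_AH=H\{r^{-1}T\}/(P_1,\dots,P_m)$. The map $H\to E$ is surjective. Indeed, if $E\ne0$, there is a bounded $H$-linear $\lambda:E\to H$ with $\lambda(1)=1$ (Lemma \ref{lem:functional}). Applying $\lambda\otimes\mathrm{id}$ to the identity $b\otimes1=1\otimes b$ in $E\wotimes_HE$ gives $b=\lambda(b)$.

So in $H\{r^{-1}T\}$ each $T_i$ is a constant plus a combination of the $P_j$. The polynomials with coefficients of the form $a(x)/g(x)$, with $a,g\in A$, are dense in $H\{r^{-1}T\}$. Approximating and clearing denominators, we find $g,a_i\in A$ and $Q_{ij}\in A[T]$, with $g(x)\neq0$, such that the series
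\[F_i=gT_i-a_i-\sum_jQ_{ij}P_j=\sum_\nu c_{i\nu}T^\nu\in A\{r^{-1}T\}\]
satisfy $\max_\nu|c_{i\nu}(x)|r^\nu<|g(x)|r_i$. Choose $0<t<s<|g(x)|$ such that $|c_{i\nu}(x)|r^\nu<tr_i$ for all $i$ and $\nu$. Only finitely many pairs $(i,\nu)$ have $\|c_{i\nu}\|r^\nu>tr_i$. Define $U$ by $|g|\ge s$ and by $|c_{i\nu}|\le tr_ir^{-\nu}$ for those pairs. It is a Laurent neighborhood of $x$. For the quotient norm on $A_U$ we have $\|g^{-1}\|\le s^{-1}$ and $\|c_{i\nu}\|r^\nu\le tr_i$ for all $i$ and $\nu$. Hence $\|F_i/g\|\le(t/s)r_i$ in $A_U\{r^{-1}T\}$.

Let $\sigma$ be the endomorphism $T_i\mapsto T_i-F_i/g$ of the $A_U$-algebra $A_U\{r^{-1}T\}$. The ultrametric inequality gives $\|\sigma(T^\nu)-T^\nu\|\le(t/s)r^\nu$. So $\|\sigma-\mathrm{id}\|\le t/s<1$, and $\sigma$ is an automorphism. Its composite with the quotient map $A_U\{r^{-1}T\}\to B_U$ is a strict epimorphism sending $T_i$ to $a_i/g$. It factors through $W=A_U\{r^{-1}T\}/(T_i-a_i/g)$.
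\hfill$\Box$

\begin{lem}\label{lem:Weierstrass}
In Lemma \ref{lem:surjection}, suppose also that $A\to B$ has the lifting property. Then $A_U\to B_U$ is a Weierstrass localization.
\end{lem}
\noindent{\bf Proof.}
The algebra $W/I=B_U$ receives a morphism of $A$-algebras from $B$, and therefore so does $W/I^2$. We obtain a morphism of $A_U$-algebras
\[W/I=B\wotimes_AA_U\longrightarrow W/I^2.\]
Its composite with $W\to W/I$ is the projection $W\to W/I^2$, because $A_U$ has dense image in $W$. Hence $I=I^2$. As $W$ is Noetherian, $I$ is generated by an idempotent $e$.

Choose $h\in A_U$ with $\|h-e\|\le1/2$ in $W$. On $\mM(W)$, the condition $e=0$ is equivalent to $|h|\le1/2$. An idempotent of an affinoid algebra is zero if it vanishes at every point, by Proposition \ref{prop:basic}(1). So $W/eW$ has the universal property (\ref{eqn:universal}) of the Weierstrass localization of $A_U$ given by $|h|\le1/2$ and the inequalities defining $W$.
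\hfill$\Box$

\begin{thm}\label{thm:main}
For a morphism $A\to B$ of $k$-affinoid algebras, the following are equivalent.
\begin{enumerate}
\item It is an affinoid localization.
\item It is a homotopy epimorphism.
\item It is an epimorphism with the lifting property.
\item It is an epimorphism, and every point of $\mM(A)$ has a Laurent neighborhood $U$ such that $A_U\to B_U$ is a Weierstrass localization.
\end{enumerate}
If these conditions hold, then for every affinoid $A$-algebra $C$ the morphism
\begin{equation}\label{eqn:transversal}
B\Lotimes_AC\longrightarrow B\wotimes_AC
\end{equation}
is an isomorphism, and the universal property of Definition \ref{defn:localization} holds for $C$.
\end{thm}
\noindent{\bf Proof.}
(1)$\Rightarrow$(3). The two morphisms $B\to B\wotimes_AB$ agree, by the uniqueness in Definition \ref{defn:localization}. The lifting property holds because $\mM(C/J)=\mM(C)$ when $J^2=0$.

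(2)$\Rightarrow$(3). Taking cokernels in degree zero gives $B\wotimes_AB\cong B$. Suppose that $J^2=0$ and that $B\to C/J$ is a morphism of $A$-algebras. In the strictly exact sequence
\[0\to J\to C\to C/J\to0\]
the outer terms are Banach $B$-modules. So $N\to B\Lotimes_AN$ is an isomorphism for $N=J$ and $N=C/J$, and hence for $N=C$. Taking cokernels in degree zero, $C\to B\wotimes_AC$ is an isomorphism of algebras. This gives a morphism $B\to C$.

(3)$\Rightarrow$(4). This is Lemma \ref{lem:Weierstrass}.

Now assume (4), and let $C$ be an affinoid $A$-algebra. By Lemma \ref{lem:local} applied to its cone, a morphism of $D^-(A)$ is an isomorphism if it becomes one after applying $A_U\Lotimes_A-$ for each $U$ as in (4). We use this twice.

By Lemma \ref{lem:transversal}, the morphism (\ref{eqn:transversal}) becomes $B_U\Lotimes_AC\to B_U\wotimes_AC$. This is an isomorphism by the same lemma, applied to $A\to A_U\to B_U$. So (\ref{eqn:transversal}) is an isomorphism, and the case $C=B$ gives (2).

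Suppose next that $\mM(C)$ maps into the image $V$ of $\mM(B)$. By Lemma \ref{lem:transversal}, the morphism $C\to B\wotimes_AC$ becomes $C_U\to B_U\wotimes_{A_U}C_U$. This is the Weierstrass localization of $C_U$ given by the inequalities which define $V\cap U=\mM(B_U)$. They already hold on $\mM(C_U)$, so it is an isomorphism by (\ref{eqn:universal}). Thus $C\cong B\wotimes_AC$, and $A\to C$ factors through $B$. The factorization is unique because $A\to B$ is an epimorphism. Finally, $\mM(B)\to\mM(A)$ is injective because it is so over each $U$. This proves (1) and the last assertion.
\hfill$\Box$

\subsection{Covers and topologies}
A family of functors is \emph{conservative} if a morphism which they all send to isomorphisms is an isomorphism. The covers of the \emph{formal homotopy Zariski topology} on $\Afnd_k^{op}$, the opposite of the category of $k$-affinoid algebras, are the families of homotopy epimorphisms $A\to B_i$ having a finite subfamily which is conservative on $\Mod^{RR}(A)$. Its derived variant uses $D^-(A)$ instead. The covers of the \emph{weak G-topology} are the families of affinoid domains having a finite subfamily which covers $\mM(A)$.

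\begin{thm}\label{thm:covers}
Let $A\to B_i$ be finitely many affinoid localizations, with domains $V_i\subset\mM(A)$. The following are equivalent.
\begin{enumerate}
\item The $V_i$ cover $\mM(A)$.
\item The functors $-\Lotimes_AB_i$ are conservative on $D^-(A)$.
\item The functors $-\wotimes_AB_i$ are conservative on $\Mod^{RR}(A)$.
\end{enumerate}
Therefore the formal homotopy Zariski topology, its derived variant and the weak G-topology have the same covers.
\end{thm}
\noindent{\bf Proof.}
(1)$\Rightarrow$(2). Passing to cones, suppose that $M\Lotimes_AB_i=0$ for all $i$. By Lemma \ref{lem:local}, it is enough to show that $M$ vanishes near a given point $x$. By Theorem \ref{thm:main}(4), there is a Laurent neighborhood $U$ of $x$ in which each $V_i\cap U$ is defined by finitely many inequalities $|f|\le r$ with $f\in A_U$. After shrinking $U$, the inequalities with $f(x)=0$ hold on all of $U$ and can be discarded, while the remaining functions $f$ are units.

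Form the cells in $U$ of all the pairs $(f/f',r/r')$, where $(f,r)$ and $(f',r')$ run through the remaining inequalities for all $i$. On a cell $Z$, the functions $|f|/r$ are totally ordered. So the sets $\{|f|\le r\}\cap Z$ are totally ordered by inclusion, and hence so are the sets $V_i\cap Z$. These cover $Z$, so $Z$ lies in some $V_i$. The algebra of $Z$ is then a $B_i$-algebra, and $M$ vanishes on $Z$. By Lemma \ref{lem:cells}, $M$ vanishes on $U$.

(2)$\Rightarrow$(3). On $\Mod^{RR}(A)$ the functors $\wotimes_AB_i$ and $\Lotimes_AB_i$ agree, since the $A\to B_i$ are homotopy epimorphisms.

(3)$\Rightarrow$(1). Suppose that $x$ lies outside the closed set $\bigcup V_i$. Choose a Laurent neighborhood $U$ of $x$ disjoint from this set. The module $A_U$ is non-zero, and it is RR-quasi-coherent by (\ref{eqn:transversal}). Each algebra $A_U\wotimes_AB_i$ has empty spectrum and so is zero. The morphism $0\to A_U$ contradicts (3).

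The final statement follows from this equivalence and Theorem \ref{thm:main}.
\hfill$\Box$

\begin{rem}\label{rem:classical}
By Theorem \ref{thm:main}(4) and compactness, an affinoid domain is a finite union of Weierstrass domains of Laurent domains. These are rational, so we recover the Gerritzen--Grauert theorem for affinoid domains. Next, let $\check C$ be the augmented alternating \v Cech complex of a finite cover by affinoid domains. By (\ref{eqn:transversal}) we have $\check C\Lotimes_AB_i\cong\check C\wotimes_AB_i$. This complex is contractible, being the \v Cech complex of a cover of $V_i$ which contains $V_i$. So $\check C$ is strictly exact by Theorem \ref{thm:covers}, which is Tate's theorem. For $M\in\Mod^{RR}(A)$, the complex $M\wotimes_A\check C\cong M\Lotimes_A\check C$ is then strictly exact as well.
\end{rem}

For a $k$-analytic space $X$, let $h_X$ be the presheaf $A\mapsto\Hom(\mM(A),X)$ on $\Afnd_k^{op}$. A morphism of sheaves is an \emph{open immersion} if its pullback to any affinoid $Y$ is the subsheaf of $h_Y$ generated by a family of homotopy epimorphisms. A \emph{scheme} is a sheaf covered by open immersions from affinoids.

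\begin{cor}\label{cor:embedding}
The functor $X\mapsto h_X$ embeds the category of $k$-analytic spaces fully faithfully into the category of schemes for the formal homotopy Zariski topology.
\end{cor}
\noindent{\bf Proof.}
By Theorems \ref{thm:main} and \ref{thm:covers}, we may work with affinoid domains and the weak G-topology. We use Berkovich's gluing property \cite[Proposition 1.3.2]{Ber1993}: if analytic domains $Y_i$ form a quasi-net on $Y$, then morphisms $Y_i\to X$ which agree on intersections come from a unique morphism $Y\to X$. A finite cover of an affinoid by affinoid domains is a quasi-net, so $h_X$ is a sheaf.

Let $Y\to X$ be a morphism from an affinoid. By the definition of a morphism and compactness, $Y$ has a finite cover by affinoid domains, each mapping into an affinoid domain of $X$. So $\coprod_Vh_V\to h_X$ is an epimorphism of sheaves, where $V$ runs over the affinoid domains of $X$. The pullback of $h_V$ to $Y$ is $h_{V'}$, where the analytic domain $V'\subset Y$ is the preimage of $V$. By what we have just shown, $h_{V'}$ is generated by the affinoid domains in $V'$. Hence $h_X$ is a scheme.

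A morphism $h_X\to h_{X'}$ gives morphisms $V\to X'$. They agree on all affinoid domains inside their intersections, so they glue to a unique morphism $X\to X'$. It induces the given morphism of sheaves because the $h_V$ cover $h_X$.
\hfill$\Box$

\appendix
\section{Free modules and linear functionals}\label{app}
We recall two standard facts, with arguments which allow the valuation to be trivial.

The \emph{free module} $F$ with weights $(r_i)_{i\in I}$ consists of the families $(a_i)$ in $A$ with $\|a_i\|r_i\to0$, normed by $\max\|a_i\|r_i$. An example is $A\{r^{-1}T\}$. A morphism $F\to N$ is a family $(n_i)$ in $N$ with $\|n_i\|/r_i$ bounded. Therefore $F$ is projective, and every $N$ is a strict quotient of the free module with weights $(\|n\|)_{n\in N\setminus\{0\}}$. The module $F\wotimes_AN$ consists of the families $(n_i)$ with $\|n_i\|r_i\to0$. A complex is strictly exact when, in each degree, every cycle $z$ is the boundary of an element of norm at most a constant times $\|z\|$. Hence $F\wotimes_A-$ preserves strict exactness. This is why $\Lotimes_A$ can be computed by a free resolution of either variable.

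\begin{lem}\label{lem:functional}
Let $E\neq0$ be an affinoid algebra over a complete non-Archimedean field $H$. There is a bounded $H$-linear map $\lambda:E\to H$ with $\lambda(1)=1$.
\end{lem}
\noindent{\bf Proof.}
The polynomials in the generators give a finite or infinite chain of subspaces $H=E_1\subset E_2\subset\cdots$ with $\dim E_n=n$ and with dense union. Each $E_n$ is closed, being finite-dimensional. So there is $v\in E_{n+1}\setminus E_n$ with $\|v\|\le(1+2^{-n})\dist(v,E_n)$. The projection $E_{n+1}\to E_n$ along $v$ has norm at most $1+2^{-n}$. Since $\prod(1+2^{-n})$ converges, these projections compose to a bounded projection $\bigcup E_n\to H$, which extends to $E$.
\hfill$\Box$

\begin{thebibliography}{ABLRS}

\bibitem[ABLRS]{ABLRS} J. Ansch\"utz, G. Bosco, A.-C. Le Bras, J. E. Rodr\'iguez Camargo and P. Scholze, \emph{Analytic de Rham stacks of Fargues--Fontaine curves}, arXiv:2510.15196.

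\bibitem[BaBe]{BaBe} F. Bambozzi and O. Ben-Bassat, \emph{Dagger geometry as Banach algebraic geometry}, J. Number Theory 162 (2016), 391--462.

\bibitem[BaKr]{BaKr} F. Bambozzi and K. Kremnizer, \emph{On the sheafyness property of spectra of Banach rings}, arXiv:2009.13926.

\bibitem[BK]{BK} O. Ben-Bassat and K. Kremnizer, \emph{Non-Archimedean analytic geometry as relative algebraic geometry}, Ann. Fac. Sci. Toulouse Math. (6) 26 (2017), 49--126. Numbering as in arXiv:1312.0338.

\bibitem[Ber90]{Ber1990} V. G. Berkovich, \emph{Spectral theory and analytic geometry over non-Archimedean fields}, Math. Surveys Monogr. 33, Amer. Math. Soc., 1990.

\bibitem[Ber93]{Ber1993} V. G. Berkovich, \emph{\'Etale cohomology for non-Archimedean analytic spaces}, Publ. Math. IH\'ES 78 (1993), 5--161.

\bibitem[BGR]{BGR} S. Bosch, U. G\"untzer and R. Remmert, \emph{Non-Archimedean analysis}, Grundlehren Math. Wiss. 261, Springer, 1984.

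\bibitem[CS]{CS} D. Clausen and P. Scholze, \emph{Condensed mathematics and complex geometry}, arXiv:2605.11731.

\bibitem[Sch]{Sch} J.-P. Schneiders, \emph{Quasi-abelian categories and sheaves}, M\'em. Soc. Math. Fr. 76 (1999).

\bibitem[Tat]{Tate} J. Tate, \emph{Rigid analytic spaces}, Invent. Math. 12 (1971), 257--289.

\bibitem[Tay]{Tay} J. L. Taylor, \emph{A general framework for a multi-operator functional calculus}, Adv. Math. 9 (1972), 183--252.

\bibitem[Te]{Te} M. Temkin, \emph{A new proof of the Gerritzen--Grauert theorem}, Math. Ann. 333 (2005), 261--269.

\bibitem[TVa]{TV} B. To\"en and M. Vaqui\'e, \emph{Au-dessous de $\mathrm{Spec}\,\mathbb{Z}$}, J. K-Theory 3 (2009), 437--500.

\bibitem[TVe]{TVe} B. To\"en and G. Vezzosi, \emph{Homotopical algebraic geometry II: geometric stacks and applications}, Mem. Amer. Math. Soc. 193 (2008), no. 902.

\bibitem[Xia]{Xia} M. Xia, \emph{On Liu morphisms in non-Archimedean geometry}, arXiv:2106.08032.

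\end{thebibliography}

\end{document}
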